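\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Rr}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Mesons of the Long-Range Ising Chain]{The Meson Spectrum of the Long-Range Ising Chain in a Weak Transverse Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

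\begin{abstract}
We determine how two-kink bound states accumulate in the quantum Ising chain with couplings $r^{-\al}$ and a weak transverse field. For $\al=3$ they form a Rydberg series, and for $\al=4$ they form the geometric tower predicted by Vasilyev and Saberi, which is present exactly when the dressed attraction exceeds the Hardy constant $1/4$.
\end{abstract}
\maketitle

\section{Introduction}

In 1978, McCoy and Wu \cite{MW} found that the domain walls, or \emph{kinks}, of the ordered Ising model bind in pairs once a longitudinal field is switched on. These pairs are now called \emph{mesons}. Liu et al.\ \cite{Liu} observed that no longitudinal field is needed in the long-range chain
\begin{equation}\label{e:H}
H=-\sum_{x<y}J(y-x)\,\sigma^3_x\sigma^3_y-h\sum_x\sigma^1_x
\end{equation}
with $J(r)=r^{-\al}$. For $\al>2$, the classical energy of a reversed domain of length $\ell$ approaches its limit from below at the rate $\ell^{2-\al}$, so the two walls attract each other.

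We study the resulting bound states for the full many-body Hamiltonian in infinite volume. For small $h>0$ we show that their accumulation at the dissociation threshold is governed by
\[
-D\frac{d^2}{d\ell^2}-\frac{4m^2}{(\al-1)(\al-2)}\,\frac1{\ell^{\al-2}},
\]
where $m$ is the exact spontaneous magnetization and $D$ is the exact curvature of the kink dispersion. For $\al=4$ this is the operator of Hardy's inequality. In that case Vasilyev/Saberi \cite{VS} predicted that binding energies and sizes of the mesons form geometric sequences whose ratios depend only on $m^2/D$. Their derivation assumes a reduction to one channel and the decay of all corrections. It is supported by numerics and by an expansion to fourth order in $h$. We prove both laws for small $h$, and we find the corresponding law for $2<\al<4$.

Long-range Ising chains are realized with trapped ions, and the binding of kinks has been observed there \cite{Tan}. The theoretical work relies on projecting $H$ onto configurations with few domain walls \cite{Liu,Ler} or on variational numerics \cite{Van}.

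The one-body problem is classical. The geometric spectrum of a supercritical inverse square potential goes back to Case \cite{Case}. The logarithmic growth of the number of bound states was proved by Kirsch/Simon \cite{KS} in the continuum and by Damanik/Teschl \cite{DT} for discrete Schr\"odinger operators.

For spin systems with short-range interactions, convergent expansions are available. Kirkwood/Thomas \cite{KT} constructed ground states in exponential form, see also \cite{Mat}. Datta/Kennedy turned this into a fixed point argument and treated a single quasi-particle \cite{DK1} and a single interface \cite{DK2}. Low-lying invariant subspaces were isolated in $\ell^1$-type norms by Minlos \cite{Min} and Yarotsky \cite{Yar}. We use all of these ideas. For the mesons of the long-range chain we know of no earlier rigorous result.

Section~\ref{s:setup} contains the definitions and the main theorem. In Section~\ref{s:gst}, a ground state transform turns $H$ into a Markov generator. We build two-kink states in Section~\ref{s:kinks} and use them in Section~\ref{s:red} to pass to an operator on $\ell^2(\N)$. Its eigenvalues are analyzed in Section~\ref{s:proof}.

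\section{Set-Up and Main Result}\label{s:setup}

Fix $\al>2$ and $0<\lambda\le1$, put $\be=\al-2$, and let
\[
J(1)=1,\qquad J(r)=\lambda r^{-\al},\quad r\ge2 .
\]
The pure power law is the case $\lambda=1$. We write $\N=\{1,2,\dots\}$ and $\br x=1+|x|$. At $h=0$, reversing the spins in a set $X\subseteq\Z$ costs the energy
\[
E(X)=2\sum_{r\ge1}J(r)\,|X\sd(X+r)|,
\]
where $\sd$ is the symmetric difference. For finite $X\ne\emptyset$ we have $E_1\le E(X)\le E_1|X|$, and the energy of an interval increases to $E_\infty$ with its length, where
\[
E_1=4\sum_{r\ge1}J(r),\qquad E_\infty=4\sum_{r\ge1}rJ(r).
\]
We call $J$ \emph{non-resonant} if
\[
E_\infty\ne E(X_1)+\dots+E(X_p)
\]
for all $p\ge2$ and all finite non-empty sets $X_1,\dots,X_p$. This is automatic if $E_\infty<2E_1$, that is, if $\lambda\sum_{r\ge3}(r-2)r^{-\al}<1$. Since $\zeta(3/2)<2\zeta(5/2)$, it holds for all $\al\ge5/2$. For fixed $\lambda$ it fails for at most countably many $\al$, because both sides are analytic in $\al$ and have different limits as $\al\to\infty$.

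For finite $\Lambda\subset\Z$, let $H_\Lambda$ consist of the terms of \eqref{e:H} which meet $\Lambda$, with $\sigma^3_y$ replaced by $1$ for $y\notin\Lambda$. Here $\sigma^1,\sigma^3$ are Pauli matrices. For $h>0$ the ground state of $H_\Lambda$ is unique by the Perron--Frobenius theorem. The \emph{plus state} $\varrho$ is the limit of these states as $\Lambda\uparrow\Z$, and $m=\varrho(\sigma^3_0)$ is the \emph{magnetization}. In the GNS representation $(\mathcal H,\pi,\Omega)$ of $\varrho$, the Hamiltonian $H_+$ is the closure of
\[
\pi(B)\Omega\longmapsto\pi([H,B])\Omega,\qquad B\text{ local}.
\]

Let $I$ be an interval of energies. A \emph{fibre decomposition over $I$} is a unitary map from the spectral subspace of $H_+$ for $I$ onto $L^2([-\pi,\pi];\ell^2(\N))$ which turns the unit translation into multiplication by $e^{-ik}$ and $H_+$ into multiplication by a norm continuous function $A(k)$. The \emph{threshold} at momentum $k$ is
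\[
\Sigma(k)=\inf\sigma_{\rm ess}(A(k)),
\]
and the \emph{mesons} are the eigenvectors of $A(k)$ with eigenvalue below $\Sigma(k)$. By continuity, these eigenvalues and $\Sigma(k)$ do not depend on the decomposition. In the decomposition constructed below, the coordinate $n\in\N$ is, for large $n$ and up to a fixed shift, the distance between two dressed kinks. The \emph{size} of a normalized meson $u$ is $\xi=(\sum_nn^2|u_n|^2)^{1/2}$ in these coordinates.

\begin{thm}\label{main}
Let $J$ be non-resonant. There are $h_0,C_0>0$ and a compact interval $I$ with $E_\infty$ in its interior such that, for $0<h<h_0$, the plus state exists, $m=1+O(h)$, and $H_+$ is self-adjoint and has a fibre decomposition over $I$. For $|k|\le\pi-C_0h$ the threshold is analytic,
\[
\Sigma(k)=E_\infty-4h\cos\tfrac k2+O(h^2),\qquad D(k):=2\Sigma''(k)=2h\cos\tfrac k2+O(h^2)>0 .
\]
Fix such a $k$, write the meson energies with multiplicity as $\Sigma(k)-D(k)\eps_j$, where $\eps_1\ge\eps_2\ge\dots>0$, and put
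\[
g=\frac{4\lambda m^2}{(\al-1)(\al-2)D(k)} .
\]
\begin{itemize}
\item[(a)] If $2<\al<4$, then there are infinitely many mesons, and as $j\to\infty$
\[
\eps_j\sim g^{\frac2{2-\be}}\Big(\frac{a_\be}{j}\Big)^{\frac{2\be}{2-\be}},\qquad a_\be=\frac{\Gamma(\frac1\be-\frac12)}{2\sqrt\pi\,\Gamma(\frac1\be)} .
\]
\item[(b)] If $\al=4$ and $g>1/4$, then there are infinitely many mesons. With $\nu=\sqrt{g-1/4}$ and some $\eps_*,c>0$, their energies and sizes satisfy
\[
\eps_j=\eps_*e^{-2\pi j/\nu}\big(1+O(e^{-cj})\big),\qquad \eps_j\xi_j^2\to\tfrac23(1+\nu^2).
\]
\item[(c)] If $\al=4$ and $g\le1/4$, or if $\al>4$, then there are finitely many mesons.
\end{itemize}
For $\al\ge3$, the constants $h_0,C_0$ and the error terms in $h$ are uniform in $\lambda$, and $I$ contains all of the spectrum of $H_+$ in $(0,E_\infty+1]$.
\end{thm}

For dipolar couplings, $\al=3$ and $\lambda=1$, part (a) gives the Rydberg law
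\[
D(k)\eps_j\sim\frac{m^4}{D(k)\,j^2}
\]
for the binding energies. For $\al=4$ and $\lambda=1$, the number $g$ is at least of order $1/h$. So (b) applies and yields the ratios $\eps_j/\eps_{j+1}\to e^{2\pi/\nu}$ and $\xi_{j+1}/\xi_j\to e^{\pi/\nu}$ of \cite{VS}. For $\al=4$ and $\lambda=h/2$, we get $g=1/6+O(h)$ at $k=0$ and $g=1/3+O(h)$ at $k=2\pi/3$. Thus the tower can be switched on by the momentum alone, a possibility raised in \cite{VS}. The predictions of \cite{VS} also concern larger fields and scattering above the threshold, which we do not treat.

The proof starts by dividing by the ground state. The Hamiltonian becomes a Markov generator $L$, and excitations become functions, which can be multiplied. We construct a dressed kink $\psi_a$ at each position $a$ and take $\psi_a\psi_b$ as a two-kink state. The interaction is then the defect in the Leibniz rule for $L$.

This also explains the factor $m^2$. The main part of the defect is a sum over the bonds which span both kinks. Under the ground state measure this sum obeys a law of large numbers, and each bond contributes $\varrho(\sigma^3_x\sigma^3_y)\approx m^2$ to its mean.

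An expansion to finite order in $h$ cannot give the theorem, since its error exceeds all but finitely many binding energies. We need errors which are small in the distance $\ell$ at fixed $h$, and the law of large numbers gains a factor $\ell^{-1/2}$.

Throughout, $C,c,\de$ are positive constants which may change from line to line. In Sections~\ref{s:gst}--\ref{s:red} they do not depend on $h$, which is assumed to be small. They depend on $\lambda$ only through Proposition~\ref{p:window}. We often use
\begin{equation}\label{e:conv}
\sum_{z\in\Z}\br{x-z}^{-p}\br{z-y}^{-p'}\le C\br{x-y}^{-p},\qquad 1<p\le p'.
\end{equation}

\section{The Ground State Transform}\label{s:gst}

We work in the basis in which $\sigma^1$ is diagonal. For $s\in\{\pm1\}^\Z$ and finite $X$, let $s_X=\prod_{x\in X}s_x$, so that $s_Xs_Y=s_{X\sd Y}$. The functions $f=\sum_X\hat f(X)s_X$ with
\[
\|f\|=\sum_X2^{|X|}|\hat f(X)|<\infty
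\]
form a Banach algebra $\A$, and $\|f\|_\infty\le\|f\|$.

An \emph{edge} is a two-element set $e=\{x,y\}$, and $J_e=J(|x-y|)$. It is \emph{cut} by $X$ if $|e\cap X|=1$. Let $\tau_x$ flip $s_x$, let $\tau_e=\tau_x\tau_y$, and put
\[
\Pi_x=\tfrac12(1-\tau_x),\qquad\Pi_e=\tfrac12(1-\tau_e),\qquad H_0=2\sum_eJ_e\Pi_e .
\]
Thus $\Pi_x$ keeps the monomials $s_X$ with $x\in X$, the projection $\Pi_e$ keeps those for which $X$ cuts $e$, and $H_0s_X=E(X)s_X$. In particular,
\begin{equation}\label{e:leib}
\|\Pi_x(ff')\|\le\|\Pi_xf\|\,\|f'\|+\|f\|\,\|\Pi_xf'\| .
\end{equation}
Up to a constant, $H_\Lambda$ is the operator $H_0-h\sum_{x\in\Lambda}s_x$ on functions of $(s_x)_{x\in\Lambda}$.

As in \cite{KT,DK1}, we look for a ground state $e^\phi$. For real formal series $\phi=\sum_{X\ne\emptyset}\hat\phi(X)s_X$, define
\[
\tn\phi=\sup_{x,y\in\Z}\br{x-y}^\al\|\Pi_x\Pi_yH_0\phi\|,\qquad q_x=e^{-2\Pi_x\phi},\qquad q_e=e^{-2\Pi_e\phi},
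\]
where $x=y$ is allowed in the supremum. We also put $d(z,e)=\sum_{x\in e}\br{z-x}^{-\al}$.

\begin{pro}\label{p:KT}
For every $\Lambda\subseteq\Z$ the equation
\begin{equation}\label{e:KT}
H_0\phi=h\sum_{x\in\Lambda}s_x+\sum_eJ_e(q_e-1+2\Pi_e\phi),
\end{equation}
read for the coefficients with $X\neq\emptyset$, has a unique solution $\phi^\Lambda$ with $\tn{\phi^\Lambda}\le4h$. It satisfies $\tn{\phi^\Lambda-hE_1^{-1}\sum_{x\in\Lambda}s_x}\le Ch^2$, and $\Pi_x\phi^\Lambda\to\Pi_x\phi^\Z$ in $\A$ for every $x$ as $\Lambda\uparrow\Z$.
\end{pro}

\begin{proof}
Let $\tn{\phi_i}\le1$ for $i=1,\dots,p$. Since $E(X)\ge4$, we have $\|\Pi_e\phi_i\|\le1$ and $\|\Pi_x\Pi_e\phi_i\|\le d(x,e)$. If a product of monomials contains $s_x$ and $s_y$, then these occur in one factor or in two different ones. Hence, by \eqref{e:conv},
\begin{align*}
\sum_eJ_e\Big\|\Pi_x\Pi_y\prod_{i=1}^p\Pi_e\phi_i\Big\|
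&\le\sum_{i=1}^p\|\Pi_x\Pi_yH_0\phi_i\|+p^2\sum_eJ_ed(x,e)d(y,e)\\
&\le Cp^2\br{x-y}^{-\al}.
\end{align*}
So the $p$-linear map $B_p=H_0^{-1}\sum_eJ_e\prod_i\Pi_e\phi_i$, with constant terms discarded, has norm at most $Cp^2$. Equation \eqref{e:KT} reads
\[
\phi=\frac h{E_1}\sum_{x\in\Lambda}s_x+\sum_{p\ge2}\frac{(-2)^p}{p!}B_p(\phi,\dots,\phi).
\]
The first term has norm at most $2h$. On the ball of radius $4h$, the series has norm $O(h^2)$ and Lipschitz constant $O(h)$. The contraction principle gives the solution and the estimate.

The iterates starting from $0$ converge uniformly in $\Lambda$, so it suffices to prove the last claim for each iterate. This follows by induction and dominated convergence, because after applying $\Pi_x$ the terms of the edge sum in \eqref{e:KT} are bounded by $CJ_ed(x,e)$.
\end{proof}

From now on $\phi=\phi^\Z$. By uniqueness it is invariant under translations and reflections. From \eqref{e:leib} we get
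\begin{equation}\label{e:q}
\begin{gathered}
\|q_e-1\|+\|q_x-1\|\le Ch,\\
\|\Pi_zq_e\|\le Ch\,d(z,e),\qquad\|\Pi_zq_x\|\le Ch\br{z-x}^{-\al}.
\end{gathered}
\end{equation}

A Gibbs measure for the formal density $e^{2\phi}$ is a probability measure $\mu$ with
\begin{equation}\label{e:gibbs}
\mu(\tau_xf)=\mu(q_x^2f)
\end{equation}
for all $x$ and all continuous $f$. Its single-site conditional probabilities are $1/(1+q_x^2)$. Flipping $s_y$ changes them by at most $\mathsf C_{xy}=Ch\br{x-y}^{-\al}$. If $\sup_x\sum_y\mathsf C_{xy}<1$, then there is exactly one such $\mu$ by Dobrushin's theorem. Moreover, F\"ollmer's estimate bounds the covariance of continuous functions $f,f'$ by $\sum_{x,y}\|\Pi_xf\|_\infty(\sum_{p\ge0}\mathsf C^p)_{xy}\|\Pi_yf'\|_\infty$, see \cite{Fol} and \cite[Chapter~8]{Geo}. With \eqref{e:conv} this gives
\begin{equation}\label{e:cov}
|\Cov(f,f')|\le C\sum_{x,y}\|\Pi_xf\|_\infty\br{x-y}^{-\al}\|\Pi_yf'\|_\infty .
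\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\mu)$, and we define
\[
L=2\sum_eJ_eq_e\Pi_e .
\]
Since $E(X)\le E_1|X|$, this is a bounded map from $\A$ to the continuous functions.

\begin{pro}[Ground state transform]\label{p:gst}
The plus state exists. Its GNS representation is given by $\mathcal H=L^2(\mu)$, $\Omega=1$, $\pi(\sigma^1_x)=s_x$ and $\pi(\sigma^3_x)=q_x\tau_x$. In particular, $m=\mu(q_0)=1+O(h)$. The operator $L$ is symmetric and non-negative on $\A$, and $L\pi(B)1=\pi([H,B])1$ for local $B$.
\end{pro}

\begin{proof}
We have $\tau_xq_x=1/q_x$ as functions, and $(q_x\tau_x)(q_y\tau_y)=q_e\tau_e$ for $e=\{x,y\}$. By \eqref{e:gibbs}, the $q_x\tau_x$ are commuting unitary involutions. So $\pi$ is a representation, and $1$ is cyclic.

For finite $\Lambda$, equation \eqref{e:KT} says that $e^{\phi^\Lambda}$ is an eigenfunction of $H_\Lambda$. Being positive, it is the ground state. The expectation of $B$ in this state is $\mu_\Lambda(\pi_\Lambda(B)1)$, where $\mu_\Lambda,\pi_\Lambda$ are defined with $\phi^\Lambda$ in place of $\phi$. By Proposition~\ref{p:KT}, $\pi_\Lambda(B)1\to\pi(B)1$ uniformly, and every weak limit point of $\mu_\Lambda$ satisfies \eqref{e:gibbs}. Thus $\varrho(B)=\mu(\pi(B)1)$.

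The measure $q_e\mu$ is $\tau_e$-invariant, so $(f,Lf')=2\sum_eJ_e\mu(q_e\overline{\Pi_ef}\,\Pi_ef')$. Finally,
\[
L=\sum_{e=\{x,y\}}J_e\big(q_e-\pi(\sigma^3_x\sigma^3_y)\big).
\]
The $q_e$ commute with $\pi(\sigma^1_x)$, and $[q_e,\pi(\sigma^3_x)]=2(\Pi_xq_e)\pi(\sigma^3_x)$. Applying $\Pi_x$ to \eqref{e:KT} gives $\sum_eJ_e\Pi_xq_e=-hs_x$. Hence $[L,\pi(B)]=\pi([H,B])$ on $\A$ for $B=\sigma^1_x,\sigma^3_x$, and therefore for all local $B$. It remains to use $L1=0$.
\end{proof}

\section{A Family of Two-Kink States}\label{s:kinks}

To describe a single kink, we also admit formal monomials $s_Y$ for sets $Y$ which differ from a half-line $(a,\infty)$ by a finite set. They obey the same product rule, and $\Pi_e$, $H_0$, $L$ act on them by the same formulas. The product of two of them is an ordinary monomial.

Let $Y$ be finite or of this type. We equip $s_Y\A$ with the norm $\|s_Yf\|$. For $Y\ne\emptyset$ we use a second norm, on the subspace where it is finite,
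\[
\|f\|_Y=\|s_Yf\|+\sup_z\frac{\|\Pi_z(s_Yf)\|}{\rho_Y(z)},\qquad\rho_Y(z)=\sum_{a\in\partial Y}\br{z-a}^{1-\al},
\]
where $\partial Y$ is the set of $a$ for which $Y$ cuts $\{a,a+1\}$. In each of these spaces $H_0$ is taken on its maximal domain. An edge $\{x,y\}$ \emph{spans} $a$ if $x\le a<y$. The edges which contain $x$ and span $a$ have total weight
\begin{equation}\label{e:span}
\sum_{e\ni x,\ e\text{ spans }a}J_e\le C\br{x-a}^{1-\al}.
\end{equation}

\begin{pro}\label{p:rel}
Let $W=L-H_0$. In each of these norms, $W(H_0+1)^{-1}$ has operator norm at most $Ch$, with $C$ independent of $Y$.
\end{pro}

\begin{proof}
For $f=s_Yu$ we have
\[
s_YWf=2\sum_X\hat u(X)s_X\sum_{e\text{ cut by }X\sd Y}J_e(q_e-1).
\]
So $\|s_YWf\|\le Ch\|s_YH_0f\|$ by \eqref{e:q}. An edge cut by $X\sd Y$ meets $X$ or spans a point of $\partial Y$. Therefore \eqref{e:conv}, \eqref{e:leib}, \eqref{e:q} and \eqref{e:span} give
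\[
\|\Pi_z(s_YWf)\|\le Ch\Big(\|\Pi_z(s_YH_0f)\|+\sum_x\br{z-x}^{-\al}\|\Pi_xu\|+\rho_Y(z)\|u\|\Big).
\]
By \eqref{e:conv}, the right side is at most $Ch\rho_Y(z)\|(H_0+1)f\|_Y$.
\end{proof}

Take a circle with real centre and positive distance from the numbers $E(X\sd Y)$, $X$ finite. Our norms are monotone in the moduli of the coefficients, so $(H_0+1)(H_0-z)^{-1}$ is bounded for $z$ on the circle. By a Neumann series, the circle lies in the resolvent set of $L$, and the Riesz projections $P$ of $L$ and $P_0$ of $H_0$ satisfy
\begin{equation}\label{e:riesz}
(H_0+1)(P-P_0)=O(h),\qquad LP=O(1)
\end{equation}
in all of the above operator norms, uniformly in $Y$.

These facts carry over to $L^2(\mu)$. The operator $L+1$ maps its domain in $\A$ onto $\A$, and polynomials are a core. Hence $L$ is essentially self-adjoint on polynomials, and its closure is $H_+$ by Proposition~\ref{p:gst}. For non-real $z$ in the resolvent set of $L$ on $\A$, the two resolvents agree on $\A$. By Stone's formula, $H_+$ has no spectrum at the real points of that set. So for finite $Y$, the operator $P$ is the restriction of a spectral projection of $H_+$.

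For the circle $|z|=2$, the projection $P_0$ has rank one, and hence so does $P$. As $L1=0$, the spectrum of $H_+$ in $[0,2]$ is the simple eigenvalue $0$, and $Pf=\mu(f)$. We apply \eqref{e:riesz} to $f=s_Y$ in the norm $\|s_Yf\|$ and obtain
\begin{equation}\label{e:mom}
|\mu(s_Y)|\le Ch2^{-|Y|}\quad(Y\ne\emptyset),\qquad|\mu(s_Yu)|\le2^{-|Y|}\|u\|
\end{equation}
for finite $Y$ and $u\in\A$. The second bound follows from the first since $|X\sd Y|\ge|Y|-|X|$.

Next, put $\eta_a=s_{(a,\infty)}$. A half-line has energy $E_\infty/2$. If $Y$ differs from a half-line by a finite set, then $Y\sd(Y+r)$ meets every residue class modulo $r$. If $Y$ is not a half-line, then also $|Y\sd(Y+1)|\ge3$, so $E(Y)\ge E_\infty/2+4$. Let $Q,Q_0$ be the Riesz projections on $\eta_0\A$ for the circle of radius $2$ around $E_\infty/2$. The \emph{dressed kink} at $a$ is
\[
\psi_a=Q\eta_a=\eta_au_a .
\]
By \eqref{e:riesz},
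\begin{equation}\label{e:u}
\|u_a-1\|\le Ch,\qquad\|\Pi_zu_a\|\le Ch\br{z-a}^{1-\al}.
\end{equation}

\begin{pro}\label{p:kink}
There is a real even sequence $(t_j)_{j\in\Z}$ such that
\[
L\psi_a=\frac{E_\infty}2\psi_a+\sum_jt_j\psi_{a+j},\qquad\sum_j2^{|j|}\big|t_j+h1_{\{|j|=1\}}\big|\le Ch^2 .
\]
\end{pro}

\begin{proof}
By translation invariance let $a=0$. We use the norm $\|\eta_0f\|$, in which $\eta_j$ has norm $2^{|j|}$. By \eqref{e:riesz}, $Q_0$ is injective on $\ran Q$, and $Q_0Q=1+O(h)$ on $\ran Q_0$. For $f=(L-E_\infty/2)\psi_0\in\ran Q$, define $t$ by $\sum_jt_j\eta_j=(Q_0Q)^{-1}Q_0f$. Then $f=\sum_jt_j\psi_j$. Moreover, $Q_0f=Q_0W\psi_0=Q_0W\eta_0+O(h^2)$, and Proposition~\ref{p:KT} gives
\[
W\eta_0=-\frac{4h}{E_1}\sum_{x\le0<y}J(y-x)(s_x+s_y)\eta_0+O(h^2).
\]
Only $s_0\eta_0=\eta_{-1}$ and $s_1\eta_0=\eta_1$ survive under $Q_0$, each with coefficient $-h$. The sequence is real because $L$ is real. It is even because $L$ commutes with the map induced by $Y\mapsto\Z\setminus(1-Y)$, which sends $\eta_j$ to $\eta_{-j}$.
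\end{proof}

The \emph{kink dispersion} is $\omega(p)=E_\infty/2+\sum_jt_je^{ijp}$. The two-kink states are
\[
F_{a,b}=\psi_a\psi_b\in\A,\qquad a,b\in\Z .
\]
They are symmetric in $a,b$ and uniformly bounded as functions. For $a<b$ we have $F_{a,b}=s_{(a,b]}u_au_b$. The next estimate is the central step.

\begin{pro}\label{p:two}
Let $v=4\lambda m^2/((\al-1)(\al-2))$. For $\ell=b-a\ge1$,
\[
\Big\|LF_{a,b}-(E_\infty-v\ell^{-\be})F_{a,b}-\sum_jt_j(F_{a+j,b}+F_{a,b+j})\Big\|_2\le C\ell^{-\be-1/2}.
\]
\end{pro}

\begin{proof}
On monomials one checks $\Pi_e(ff')=f\Pi_ef'+f'\Pi_ef-2(\Pi_ef)(\Pi_ef')$. Thus
\[
LF_{a,b}=\psi_bL\psi_a+\psi_aL\psi_b-4\sum_eJ_eq_e(\Pi_e\psi_a)(\Pi_e\psi_b).
\]
The first two terms are given by Proposition~\ref{p:kink}. In the third we insert
\[
\Pi_e\psi_a=\eta_a\big(1_{\{e\text{ spans }a\}}u_a\pm\Pi_eu_a\big),\qquad\|\Pi_eu_a\|\le C\sum_{x\in e}\br{x-a}^{1-\al},
\]
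and the same for $b$. By \eqref{e:span} and \eqref{e:conv}, the terms containing $\Pi_eu_a$ or $\Pi_eu_b$ have total supremum norm at most
\[
C\sum_{x,y}\br{x-a}^{1-\al}\br{x-y}^{-\al}\br{y-b}^{1-\al}\le C\ell^{-\be-1}.
\]
What remains of the third term is $-ZF_{a,b}$, where
\[
Z=4\sum_{e\text{ spans }a\text{ and }b}J_eq_e .
\]
So it suffices to show $\|Z-v\ell^{-\be}\|_2\le C\ell^{-\be-1/2}$.

For $e=\{x,y\}$ we have $q_e=q_xq_ye^{4\Pi_x\Pi_y\phi}$. By \eqref{e:q} and \eqref{e:cov}, this gives $\mu(q_e)=m^2+O(|x-y|^{-\al})$. There are $(r-\ell)_+$ edges of length $r$ which span $a$ and $b$. Hence
\[
\mu(Z)=4\lambda\sum_{r>\ell}(r-\ell)r^{-\al}\big(m^2+O(r^{-\al})\big)=v\ell^{-\be}+O(\ell^{-\be-1}).
\]
Let $\iota(x)$ be the total weight of the edges in $Z$ which contain $x$. Then $\iota(x)\le C(\ell+|x-a|)^{1-\al}$, and $\|\Pi_zZ\|\le C\sum_x\br{z-x}^{-\al}\iota(x)$ by \eqref{e:q}. Now \eqref{e:cov} and Young's inequality yield
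\[
\Cov(Z,Z)\le C\sum_x\iota(x)^2\le C\ell^{3-2\al}=C\ell^{-2\be-1}.\qedhere
\]
\end{proof}

\section{Reduction to the Half-Line}\label{s:red}

We now turn the two-kink states into a basis of a spectral subspace. The first step is to choose the energy window. A \emph{class} is the family of translates of a finite set.

\begin{pro}\label{p:window}
Let $J$ be non-resonant. There is a compact interval $I\subset(0,\infty)$, with $E_\infty$ in its interior and endpoints at positive distance from the energies of finite sets, such that
\[
\X=\{X\text{ finite}\mid E(X)\in I\}
\]
consists of all sufficiently long intervals and finitely many further classes. For $\al\ge3$ one can take $I=[2,E_\infty+1]$. Then $\X$ is the set of all non-empty finite intervals and the distance is at least $1$.
\end{pro}

\begin{proof}
Suppose that non-intervals $X_i$ from distinct classes satisfy $E(X_i)\to E_\infty$. The number of maximal intervals in $X_i$ is at most $E(X_i)/4$. If $X_i$ contains an interval of length $r$, then $|X_i\sd(X_i+r)|\ge2r$. Also $|X_i\sd(X_i+1)|\ge4$. If these intervals had unbounded length, Fatou's lemma would give $\limsup E(X_i)\ge E_\infty+4$. So $|X_i|$ is bounded. Along a subsequence, $X_i$ is then a union of translates of $p\ge2$ fixed sets whose mutual distances tend to infinity. The energy converges to the sum of their energies, which contradicts non-resonance. Hence a neighbourhood of $E_\infty$ contains the energies of only finitely many classes of non-intervals. The energies of intervals accumulate only at $E_\infty$, so $I$ exists.

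For $\al\ge3$ we have $E_\infty-E_1\le4(\zeta(2)-\zeta(3))<2$. Every non-interval has energy at least $E_1+4>E_\infty+2$.
\end{proof}

We list the classes in $\X$ as $\X_n$, $n\in\N$, in such a way that the intervals of large length $\ell$ form $\X_{\ell+n_0}$ for a fixed $n_0\in\Z$. Then $|X\sd Y|\ge|n-n'|-C$ for $X\in\X_n$ and $Y\in\X_{n'}$. For every $c>0$, the weight
\[
w_c(X,Y)=e^{-c|X\sd Y|}\br{\dist(X,Y)}^{-1-c}
\]
satisfies
\begin{equation}\label{e:sum}
\sup_{Y\in\X}\sum_{X\in\X}w_c(X,Y)<\infty .
\end{equation}
Indeed, for intersecting intervals $(a,b]$ and $(a',b']$ the symmetric difference has $|a-a'|+|b-b'|$ points. In all other cases $|X\sd Y|\ge|X|+|Y|-C$, and the sum of $\br{\dist(X,Y)}^{-1-c}$ over the class of $X$ is at most $C(|X|+|Y|)$.

Let $P,P_0$ be the Riesz projections for the circle with diameter $I$. For $X\in\X$ put $F_X=F_{a,b}$ if $X=(a,b]$, and $F_X=s_X$ otherwise. Define
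\[
\Phi_X=PF_X,\qquad S_{XY}=(\Phi_X,\Phi_Y),\qquad N_{XY}=(\Phi_X,L\Phi_Y).
\]
The $\Phi_X$ are real and have mean zero. By \eqref{e:riesz} and \eqref{e:u},
\begin{equation}\label{e:Phi}
\|\Phi_X-s_X\|_X\le Ch,\qquad\|L\Phi_X\|_X\le C .
\end{equation}

\begin{pro}\label{p:basis}
For some $c>0$,
\[
|(S-1)_{XY}|\le Ch^cw_c(X,Y),\qquad|N_{XY}|\le Cw_c(X,Y).
\]
The $\Phi_X$, $X\in\X$, form a Riesz basis of $PL^2(\mu)$.
\end{pro}

\begin{proof}
By \eqref{e:mom} and \eqref{e:Phi},
\[
|(S-1)_{XY}|\le Ch2^{-|X\sd Y|},\qquad|N_{XY}|\le C2^{-|X\sd Y|}.
\]
This settles the case $X\cap Y\ne\emptyset$. By \eqref{e:Phi}, both $\|\Pi_z\Phi_X\|_\infty$ and $\|\Pi_zL\Phi_X\|_\infty$ are at most $C(1_X(z)+\rho_X(z))\le C\sum_{x\in X}\br{z-x}^{1-\al}$. So \eqref{e:cov} gives
\[
|S_{XY}|+|N_{XY}|\le C|X||Y|\br{\dist(X,Y)}^{1-\al}.
\]
For disjoint sets $|X\sd Y|=|X|+|Y|$. Since $\al-1>1$, a weighted geometric mean of the two bounds proves the estimates.

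By \eqref{e:sum} and the Schur test, $S=1+O(h^c)$ on $\ell^2(\X)$. So the $\Phi_X$ form a Riesz sequence. For $f\in P\A$, the function
\[
f-\sum_{X\in\X}\hat f(X)\Phi_X=(P-P_0)f+\sum_{X\in\X}\hat f(X)(s_X-\Phi_X)
\]
lies in $P\A$. Its norm is at most $Ch\|f\|$, because $\|s_X-\Phi_X\|\le Ch2^{|X|}$. By iteration, $f$ lies in the closed span of the $\Phi_X$. Finally, $P\A$ is dense in $PL^2(\mu)$.
\end{proof}

In the orthonormal basis $\sum_X(S^{-1/2})_{XY}\Phi_X$, $Y\in\X$, the Hamiltonian has the matrix $S^{-1/2}NS^{-1/2}$. Let $\bar X=(\min X+\max X)/2$. Fourier transformation in $\bar X$ maps $\ell^2(\X)$ unitarily onto $L^2([-\pi,\pi];\ell^2(\N))$. It turns a translation invariant matrix $B$ into multiplication by
\[
B(k)_{nn'}=\sum_{X\in\X_n}B_{XY}e^{-ik(\bar X-\bar Y)},\qquad Y\in\X_{n'} .
\]
As $|\bar X-\bar Y|\le|X\sd Y|+\dist(X,Y)+C$, Proposition~\ref{p:basis} and \eqref{e:sum} show that $S(k)$ and $N(k)$ are H\"older continuous in norm. We have thus obtained a fibre decomposition over $I$ with
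\[
A(k)=S(k)^{-1/2}N(k)S(k)^{-1/2}.
\]

To describe $A(k)$, call a matrix on $\N$ \emph{local} if its entries are $O(e^{-c|n-n'|})$. The matrices $S(k)$ and $N(k)$ are local. Let $\Rr$ be the set of matrices with
\[
|R_{nn'}|\le Ce^{-c|n-n'|}(n')^{-\be-\de}\qquad\text{for some }C,c,\de>0 .
\]
This is a two-sided ideal in the algebra of local matrices. By taking geometric means, a local matrix with entries $O((n')^{-\be-\de})$ lies in $\Rr$.

For an even, $2\pi$-periodic, real analytic function $\chi(p)=\sum_j\hat\chi_je^{ijp}$, put
\[
(T_\chi)_{nn'}=\hat\chi_{n-n'}-\hat\chi_{n+n'} .
\]
The sine transform turns $T_\chi$ into multiplication by $\chi$, so $T_\chi T_{\chi'}=T_{\chi\chi'}$. The matrix $T_\chi$ is local, and $(\hat\chi_{n+n'})$ lies in $\Rr$. We write $n^{-\be}$ also for the corresponding diagonal matrix.

\begin{pro}\label{p:fibre}
Let $\omega_k(p)=\omega(k/2+p)+\omega(k/2-p)$. Then
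\[
A(k)-T_{\omega_k}+vn^{-\be}\in\Rr .
\]
\end{pro}

\begin{proof}
We first show that $P$ hardly changes a long domain. The function $r(\ell)=\|(1-P)F_{0,\ell}\|_2$ on $\Z$ is even and bounded. On $\ker P$, the operator $H_+-E_\infty$ has a bounded inverse. So Proposition~\ref{p:two} gives
\[
r(\ell)\le C\sum_j|t_j|\,r(\ell+j)+C\br\ell^{-\be}.
\]
Since $\sum_j|t_j|\br j^\be=O(h)$, iteration yields $r(\ell)\le C\br\ell^{-\be}$.

Let $Y=(a,b]$ have large length $\ell$, and let $n'=\ell+n_0$. By Proposition~\ref{p:basis} and \eqref{e:sum}, the sets $X$ with $|X\sd Y|>\log^2\ell$ contribute less than any power of $1/\ell$ to $S(k)_{nn'}$ and $N(k)_{nn'}$. The other $X$ are of the form $(a+j,b+j']$ with $|j|+|j'|\le\log^2\ell$. For them,
\[
S_{XY}=\mu(F_XF_Y)+O(\ell^{-2\be}),\qquad F_XF_Y=F_{a,a+j}F_{b,b+j'} .
\]
By \eqref{e:u}, $\|\Pi_zF_{a,a+j}\|_\infty\le C\br j^\al\br{z-a}^{1-\al}$. Hence \eqref{e:cov} gives
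\[
S_{XY}=\gamma_j\gamma_{j'}+O(\ell^{-\be-\de}),\qquad\gamma_j=\mu(F_{0,j}).
\]
The sequence $(\gamma_j)$ is even, and $|\gamma_j-1_{\{j=0\}}|\le Ch2^{-|j|}$ by \eqref{e:mom}. Put $\gamma(p)=\sum_j\gamma_je^{ijp}$ and $\chi(p)=\gamma(k/2+p)\gamma(k/2-p)$. Summing over $j'-j=n-n'$ with the phases $e^{-ik(j+j')/2}$, we find
\begin{equation}\label{e:S}
S(k)-T_\chi\in\Rr .
\end{equation}

Since $N_{XY}=(\Phi_X,LF_Y)$, Proposition~\ref{p:two} also gives
\[
N_{XY}=(E_\infty-v\ell^{-\be})S_{XY}+\sum_{|j|\le\frac12\log^2\ell}t_j\big(S_{X,(a+j,b]}+S_{X,(a,b+j]}\big)+O(\ell^{-\be-1/2}).
\]
We sum over $X\in\X_n$ with the phases. The sets with $|X\sd Y|>\log^2\ell$ are negligible in $N$ and in the $S$-terms, so the error term is used only $O(\log^2\ell)$ times. The result is
\[
N(k)_{nn'}=(E_\infty-v\ell^{-\be})S(k)_{nn'}+\sum_{j>-n'}2t_j\cos(jk/2)S(k)_{n,n'+j}+O(\ell^{-\be-\de}).
\]
As $\omega_k(p)=E_\infty+\sum_j2t_j\cos(jk/2)e^{ijp}$, this means
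\begin{equation}\label{e:N}
N(k)-S(k)(T_{\omega_k}-vn^{-\be})\in\Rr .
\end{equation}

It remains to take square roots. Use the submultiplicative norm $\sup_{n'}\sum_ne^{c|n-n'|}|B_{nn'}|$ and the diagonal matrix $\Theta=n^{\be+\de}$, with $c,\de$ small. The matrices $B_1=S(k)-1$, $B_2=T_\chi-1$ and $\Theta^{-1}B_2\Theta$ have norm at most $1/2$ for small $h$. By \eqref{e:S}, $(B_1-B_2)\Theta$ has finite norm. By telescoping, $(B_1^p-B_2^p)\Theta$ has norm at most $Cp2^{-p}$. The binomial series now shows that $S(k)^{\pm1/2}$ and $T_\chi^{\pm1/2}$ are local and agree modulo $\Rr$. Together with \eqref{e:N}, we get
\[
A(k)\equiv T_\chi^{1/2}(T_{\omega_k}-vn^{-\be})T_\chi^{-1/2}\equiv T_{\omega_k}-vn^{-\be}\pmod\Rr,
\]
because the commutator of $n^{-\be}$ with a local matrix lies in $\Rr$.
\end{proof}

\section{Proof of the Meson Asymptotics}\label{s:proof}

Theorem~\ref{main} will follow from the next result on the half-line. The remainder in it need not be small, and the operator need not be tridiagonal. Constants may now depend on the operator.

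\begin{thm}\label{t:half}
Let $\theta$ be even, $2\pi$-periodic, real analytic and positive on $(0,\pi]$, with $\theta(p)=p^2+O(p^4)$. Let $g,\be>0$ and $R=R^*\in\Rr$. Then the negative eigenvalues $-\eps_j$ of
\[
A=T_\theta-gn^{-\be}+R
\]
and the sizes of their eigenvectors satisfy (a), (b) and (c) of Theorem~\ref{main} with $\al=\be+2$.
\end{thm}

\begin{proof}
For small $\eps>0$, the only zeros modulo $2\pi$ of $\theta+\eps$ in a fixed strip around the real axis are $\pm i\ka$, with $\ka^2=\eps+O(\eps^2)$. Shifting the contour in the Fourier integral of $1/(\theta+\eps)$ gives
\begin{equation}\label{e:green}
(T_\theta+\eps)^{-1}_{nn'}=(1+O(\ka^2))\,G_\ka(n,n')+O(e^{-c|n-n'|})
\end{equation}
uniformly in $\eps$. Here
\[
G_\ka(x,y)=\frac{e^{-\ka|x-y|}-e^{-\ka(x+y)}}{2\ka}\le\min\{y,\ka^{-1}\}\,e^{-\ka|x-y|}
\]
is the Dirichlet Green function of $-d^2/dx^2+\ka^2$ on $(0,\infty)$. We may assume $\de\le\min\{1,\be\}/2$.

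\medskip
\emph{Step 1: Counting.} Let $\mathcal N(\eps)$ be the number of eigenvalues below $-\eps$. By the Schur test, $\pm R\le Cn^{-\be-\de}$. So, up to finite rank, $A$ lies between two operators $T_\theta-U$ with diagonal $U\ge0$, where
\begin{equation}\label{e:U}
U_n=gn^{-\be}(1+O(n^{-\de}))
\end{equation}
and $\sup U$ is as small as we like.

By the Birman--Schwinger principle, we have to count the eigenvalues above $1$ of $U^{1/2}(T_\theta+\eps)^{-1}U^{1/2}$. By \eqref{e:green}, the resolvent differs from the matrix $G_\ka$ by at most a constant $C_1$ in norm. Conjugating with $(1\pm C_1U)^{-1/2}$, we see that the count lies between the counts for $U^{1/2}G_\ka U^{1/2}$ with $U$ replaced by $U/(1\pm C_1U)$. These potentials again satisfy \eqref{e:U}. By the same principle, we are now counting the eigenvalues below $-\ka^2$ of the form
\[
\int_0^\infty|w'|^2dx-\sum_nU_n|w(n)|^2,\qquad w\in H^1_0(0,\infty).
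\]
We use
\[
\Big||w(n)|^2-\int_n^{n+1}|w|^2dx\Big|\le\int_n^{n+1}\big(n^{\be/2}|w'|^2+n^{-\be/2}|w|^2\big)dx
\]
and impose a Dirichlet condition at a large point $x_0$. Up to $O(1)$, the number $\mathcal N(\eps)$ then lies between the counts for the forms
\[
\int_{x_0}^\infty\Big((1\pm Cx^{-\de})|w'|^2-g(1\mp Cx^{-\de})x^{-\be}|w|^2\Big)dx .
\]
Substitute $dy=dx/(1\pm Cx^{-\de})$. By Sturm's oscillation theorem, each count is, up to $O(1)$, the number of zeros of a non-trivial real solution of an equation
\[
w''+\Big(gy^{-\be}\big(1+O(y^{-\de})\big)-\ka^2\big(1+O(y^{-\de})\big)\Big)w=0 .
\]

Let $\be<2$. We apply Sturm's comparison theorem on the intervals $[\rho^j,\rho^{j+1}]$, $\rho>1$. Only $O(\log(1/\ka))$ of them meet the region where the coefficient is positive. Letting $\ka\to0$ and then $\rho\to1$, we obtain
\[
\mathcal N(\eps)\sim\frac1\pi\int_0^\infty(gy^{-\be}-\eps)_+^{1/2}dy=a_\be\,g^{1/\be}\eps^{1/2-1/\be}.
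\]
This is (a).

For $\be=2$, the substitution $w=\sqrt y\,z(\log y)$ leads to
\[
z''+\Big(g-\tfrac14+O(e^{-\de t})-\ka^2e^{2t}\big(1+O(e^{-\de t})\big)\Big)z=0 .
\]
For $\be>2$ the same holds with $g$ replaced by $0$ and a smaller $\de$. In case (c) the coefficient is below $1/(4t^2)$ for large $t$, uniformly in $\ka$. So the number of zeros stays bounded, which proves (c).

In case (b) the coefficient is negative for $t\ge\log(1/\ka)+C$. Before that point it differs from $\nu^2$ by a function of bounded $L^1$-norm. The Pr\"ufer angle therefore increases by $\nu\log(1/\ka)+O(1)$. If $\ka_j$ corresponds to $\eps_j$, we get
\begin{equation}\label{e:count}
\nu\log(1/\ka_j)=\pi j+O(1).
\end{equation}
The remaining steps concern case (b).

\medskip
\emph{Step 2: The shape of an eigenvector.} Let $Au=-\eps u$ with small $\eps>0$, normalized by $\sup_n|u_n|/\sqrt n=1$. Put $M=gn^{-2}-R$ and $f=Mu$. Then $u=(T_\theta+\eps)^{-1}f$ and
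\[
f_n=gn^{-2}u_n+O(n^{-3/2-\de}),\qquad\sum_n|f_n|\le C .
\]
Let $w(x)=\int_0^\infty G_\ka(x,y)f_{\lceil y\rceil}dy$. The kernel $G_\ka$ is $1$-Lipschitz in each variable, so \eqref{e:green} gives $|w(x)-u_{\lceil x\rceil}|\le C$. Also $-w''+\ka^2w=f_{\lceil x\rceil}$. Hence $z(t)=e^{-t/2}w(e^t)$ satisfies $|z|\le C$ and
\begin{equation}\label{e:z}
-z''+(\ka^2e^{2t}-\nu^2)z=O(e^{-\de t}),\qquad t\ge0 .
\end{equation}

Define $t_1$ by $\ka^2e^{2t_1}=\nu^2+1$. By the maximum principle, the equation with the same right side has a solution $z_0$ on $[t_1,\infty)$ with $z_0(t_1)=0$ and $|z_0|\le Ce^{-\de t}$. The equation on $[t_1,t_1+1]$ then gives $|z_0'(t_1)|\le Ce^{-\de t_1}$. On $[0,t_1]$ the propagator of the homogeneous equation is bounded uniformly in $\ka$, since $\int_0^{t_1}\ka^2e^{2t}dt\le C$. So $z_0$ extends to a solution with $|z_0|\le Ce^{-\de t}$ for all $t\ge0$.

The difference $z-z_0$ is a bounded solution of the homogeneous equation. Thus it equals $aK_{i\nu}(\ka e^t)$, where $K_{i\nu}$ is the Macdonald function and $|a|\le C$. With $\Psi_\ka(x)=\sqrt xK_{i\nu}(\ka x)$, we have shown
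\begin{equation}\label{e:shape}
|u_{\lceil x\rceil}-a\Psi_\ka(x)|\le C\br x^{1/2-\de},\qquad x>0 .
\end{equation}

We also need decay beyond the scale $1/\ka$. Suppose that $|u_n|\le C\sqrt n\br{\ka n}^{-r}$, which is true for $r=0$. Then $|f_n|\le Cn^{-3/2}\br{\ka n}^{-r}$. Splitting the sum in $u=(T_\theta+\eps)^{-1}f$ at $n/2$ gives
\[
|u_n|\le C\ka^{-2}n^{-3/2}(\ka n)^{-r}+C\ka^{-1/2}e^{-\ka n/2},\qquad n\ge1/\ka .
\]
So $r$ can be replaced by $r+2$, and we may take $r=6$. The function $K_{i\nu}$ is bounded and decays exponentially. Hence the left side of \eqref{e:shape} is at most $C\br x^{(1-\de)/2}\br{\ka x}^{-3}$, and
\begin{equation}\label{e:L2}
\big\|x^l\big(u_{\lceil x\rceil}-a\Psi_\ka(x)\big)\big\|_{L^2(0,\infty)}\le C\ka^{-1-l+\de/2},\qquad l=0,1 .
\end{equation}
By scaling, $\|x^l\Psi_\ka\|_{L^2}$ is a positive constant times $\ka^{-1-l}$.

\medskip
\emph{Step 3: The amplitude $a$ stays away from zero.} Assume that $a\to0$ along a sequence of eigenvectors with $\eps\to0$. By \eqref{e:shape}, the supremum in the normalization is attained at bounded $n$. So a subsequence converges pointwise to some $u^*\ne0$ with $T_\theta u^*=Mu^*$ and $u^*_n=O(n^{1/2-\de})$. We claim that $u^*_n=O(n^r)$ with $r<1/2$ implies $u^*_n=O(n^{r-\de})$.

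Let $\Delta=T_{2-2\cos p}$ be the discrete Dirichlet Laplacian. The function $\chi=1/\theta-1/(2-2\cos p)$ is analytic, and $\Delta=(1+\Delta T_\chi)T_\theta$. So $w=u^*-T_\chi Mu^*$ satisfies $\Delta w=Mu^*$. Consequently,
\[
w_n=u^*_n+O(n^{r-2}),\qquad(\Delta w)_n-gn^{-2}w_n=O(n^{r-2-\de}).
\]
The sequences $y^\pm_n=n^{1/2\pm i\nu}$ satisfy $(\Delta y^\pm)_n-gn^{-2}y^\pm_n=O(n^{-7/2})$. The Wronskian $[w,y]_n=w_ny_{n+1}-w_{n+1}y_n$ has increments $y_n(\Delta w)_n-w_n(\Delta y)_n$. Therefore
\[
[w,y^\pm]_n=b_\pm+O(n^{r-1/2-\de})
\]
with constants $b_\pm$. Now
\[
[y^+,y^-]_nw_n=[w,y^-]_ny^+_n-[w,y^+]_ny^-_n,\qquad[y^+,y^-]_n\to-2i\nu .
\]
Since $w_n=o(\sqrt n)$, this forces $b_\pm=0$, and the claim follows.

Thus $u^*$ decays faster than any power and lies in $\ker A$. It is orthogonal to each eigenvector $u$ of our sequence. As $|u_n|\le\sqrt n$, dominated convergence gives $\|u^*\|^2=0$, a contradiction.

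\medskip
\emph{Step 4: Quantization.} By \cite[6.521.3 and 6.576.4]{GR}, in $L^2(0,\infty)$ we have
\[
\frac{(\Psi_\ka,\Psi_{\ka'})}{\|\Psi_\ka\|\,\|\Psi_{\ka'}\|}=\frac{\sin(\nu\log(\ka/\ka'))}{\nu\sinh(\log(\ka/\ka'))},\qquad\frac{\|x\Psi_\ka\|^2}{\|\Psi_\ka\|^2}=\frac{2(1+\nu^2)}{3\ka^2}.
\]
The second identity, \eqref{e:L2} and Step 3 give $\eps_j\xi_j^2\to\frac23(1+\nu^2)$.

Choose the eigenvectors to be orthogonal, and put $\zeta_j=\log(\ka_j/\ka_{j+1})\ge0$. These numbers are bounded by \eqref{e:count}. The first identity, \eqref{e:L2} and Step 3 give
\[
\frac{\sin(\nu\zeta_j)}{\nu\sinh\zeta_j}=O(\ka_j^{\de/2})=O(e^{-cj}).
\]
The left side takes the value $1$ at $\zeta_j=0$. Hence, for large $j$, we have $\nu\zeta_j=\pi d_j+O(e^{-cj})$ with integers $d_j\ge1$. Summing and comparing with \eqref{e:count}, we find $\sum_j(d_j-1)<\infty$. So $d_j=1$ for all large $j$, and $\log\ka_j+\pi j/\nu$ converges exponentially fast. Since $\eps_j=\ka_j^2(1+O(\ka_j^2))$, this proves (b).
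\end{proof}

\begin{rem}
The prefactor $\eps_*$ depends on $R$, that is, on the behaviour of the kinks at short distance. The argument does not compute it. Orthogonality alone fixes the ratio of consecutive levels.
\end{rem}

We can now assemble the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
The plus state and $H_+$ were obtained in Sections~\ref{s:gst} and~\ref{s:kinks}, and the fibre decomposition in Section~\ref{s:red}. By Proposition~\ref{p:kink} and $1-\cos jp\le j^2(1-\cos p)$,
\[
\omega_k(p)-\omega_k(0)=(1-\cos p)\big(4h\cos\tfrac k2+O(h^2)\big).
\]
For $|k|\le\pi-C_0h$ with $C_0$ large, the last factor is positive. Since $n^{-\be}$ and the elements of $\Rr$ are compact, Proposition~\ref{p:fibre} gives $\Sigma(k)=2\omega(k/2)$, and hence $D(k)=\omega''(k/2)$. The expansions of $\Sigma$ and $D$ follow from Proposition~\ref{p:kink}.

The operator $(A(k)-\Sigma(k))/D(k)$ satisfies the assumptions of Theorem~\ref{t:half} with $\theta=(\omega_k-\Sigma(k))/D(k)$ and $g=v/D(k)$. This yields (a), (b) and (c). For $\al\ge3$, the choice in Proposition~\ref{p:window} is uniform in $\lambda$, and $H_+$ has no spectrum in $(0,2]$. This proves the last assertion.
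\end{proof}

\end{document}
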